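\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hull}{Hull}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relative hulls and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear codes $C_1,C_2\subseteq\F_q^n$ with $q>2$, Anderson, Camps-Moreno,
L\'opez, Matthews, Ruano, and Soprunov proved that passing to codes equivalent
to $C_2$ lowers the dimension of the relative hull $C_1\cap C_2^\perp$, one
unit at a time, to $\max\{0,\dim C_1-\dim C_2\}$. We give a short proof that
uses no generator matrices, normal forms, or rank computations. Two codewords
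select a coordinate to scale or a pair of coordinates to swap, and one identity
shows that the new hull is a hyperplane of the old one. The same identity gives
the least dimension attainable by permutations alone, for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

The hull of a linear code $C\subseteq\F_q^n$ is the subcode $C\cap C^\perp$.
Unlike the length, dimension, and minimum distance, its dimension can change
when $C$ is replaced by a monomially equivalent code. Carlet, Mesnager, Tang,
Qi, and Pellikaan~\cite{lcd} showed that it can be brought to zero if $q>3$.
Luo, Ezerman, Grassl, and Ling~\cite{LEGL} lowered the Hermitian hull in steps
of one. Related results are due to Chen~\cite{Chen} and, for the rank metric,
to Ho~\cite{Ho}.

For two codes $C_1$ and $C_2$ of dimensions $k_1$ and $k_2$, the corresponding
object is the relative hull
\[
\hull_{C_2}(C_1)=C_1\cap C_2^\perp .
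\]
Its codimension in $C_1$ is the number of entangled pairs used by the
entanglement-assisted quantum code built from $C_1$ and $C_2$
\cite{WildeBrun,GHMR}. Let $q>2$. Carlet, Mesnager, Tang, and Qi~\cite{sigma}
proved that when $C_1=C_2$, a monomial map applied to $C_2$ makes the relative
hull zero. The arXiv version of their paper also states, without proof, the
extension to $k_1=k_2$. The general result is the main theorem of Anderson,
Camps-Moreno, L\'opez, Matthews, Ruano, and Soprunov
\cite[Theorem~3.3]{relative}: every dimension from $\max\{0,k_1-k_2\}$ up to
$\dim\hull_{C_2}(C_1)$ occurs for some code equivalent to $C_2$.

The proof in~\cite{relative} puts two generator matrices in block forms adapted
to the hulls. It then distinguishes three cases and computes the rank of a
different block matrix in each. Li, Shi, and Ling
\cite[Lemma~3.3 and Theorem~3.4]{LSL} treat binary codes with $k_1=k_2$ by the
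same method. The recent work of Bhowmick, Deka, and Mesnager~\cite{BDM} on
additive codes refers back to the argument of~\cite{relative}.

In this paper, we prove the full theorem directly from the definition of the
dual code. We pick any nonzero $x\in C_1\cap C_2^\perp$ and
$y\in C_1^\perp\cap C_2$. If their supports meet, we scale a common coordinate.
If not, we swap a coordinate in the support of $x$ with one in the support of
$y$. A single verification covers both moves and identifies the new hull
itself: $y$ forces it into a hyperplane, and $x$ shows that the old hull was
not already there.

The two moves, and the fact that they are rank-one perturbations, are taken
from~\cite{relative}. The closest precedent for choosing a move from two
codewords is the last step of \cite[Theorem~3.4]{LSL}, where a swap is chosen
in this way once both binary hulls have been reduced to dimension one by block
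matrices. Our contribution is the observation that two arbitrary nonzero
codewords suffice at every step, which removes all of the matrix work.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduce} contains the
proof, which depends on none of the results cited above.
Section~\ref{sec:perm} reuses it for permutation equivalence, including the
case $q=2$, and Section~\ref{sec:final} closes the paper.

\section{Preliminaries}\label{sec:prelim}

This section recalls the few notions that we need. An $[n,k]_q$-\emph{code} is
a $k$-dimensional subspace $C$ of $\F_q^n$. We write $a\cdot b=\sum_i a_ib_i$
and
\[
C^\perp=\{a\in\F_q^n\mid a\cdot b=0\text{ for all }b\in C\},
\]
so that $\dim C^\perp=n-k$ and $(C^\perp)^\perp=C$. For a vector $v$, we set
$v^\perp=\{a\in\F_q^n\mid a\cdot v=0\}$. The standard basis of $\F_q^n$ is
$e_1,\dots,e_n$, and $\one=(1,\dots,1)$.

\begin{definition}
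The \emph{relative hull} of $C_1\subseteq\F_q^n$ with respect to
$C_2\subseteq\F_q^n$ is $\hull_{C_2}(C_1)=C_1\cap C_2^\perp$.
\end{definition}

\begin{definition}
A map $T\colon\F_q^n\to\F_q^n$ is \emph{monomial} if it permutes the
coordinates and multiplies each of them by a fixed nonzero scalar. The codes
$C$ and $T(C)$ are then called \emph{equivalent}.
\end{definition}

Monomial maps form a group, so equivalence is transitive.

\section{Reducing the relative hull}\label{sec:reduce}

In this section, we prove the main theorem and record what the proof gives in
addition.

\begin{theorem}[{\cite[Theorem~3.3]{relative}}]\label{thm:main}
Suppose that $q>2$, that $C_1$ is an $[n,k_1]_q$-code, and that $C_2$ is an
$[n,k_2]_q$-code. Then every integer $\ell$ with
\[
\max\{0,k_1-k_2\}\le\ell\le\dim\hull_{C_2}(C_1)
\]
equals $\dim\hull_{C_2'}(C_1)$ for some code $C_2'$ equivalent to $C_2$.
\end{theorem}

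\begin{proof}
Put $h=\dim\hull_{C_2}(C_1)$. By induction, it suffices to lower $h$ by exactly
one whenever $h>\max\{0,k_1-k_2\}$. We have
\begin{equation}\label{eq:dim}
\dim(C_1^\perp\cap C_2)=n-\dim(C_1+C_2^\perp)=h-(k_1-k_2),
\end{equation}
so there are nonzero vectors $x\in C_1\cap C_2^\perp$ and
$y\in C_1^\perp\cap C_2$. We choose a monomial map of the form
\begin{equation}\label{eq:T}
T(b)=b+t\,(b\cdot v)\,v,\qquad\text{with $t$, $x\cdot v$, and $y\cdot v$ nonzero.}
\end{equation}
\begin{itemize}
\item If $x_iy_i\ne0$ for some $i$, take $v=e_i$ and
$t\in\F_q\setminus\{0,-1\}$, which exists since $q>2$. Then $T$ multiplies
coordinate $i$ by $1+t$.
\item Otherwise, pick $i$ and $j$ with $x_i\ne0$ and $y_j\ne0$, so that
$x_j=y_i=0$. Take $v=e_i-e_j$ and $t=-1$. Then $T$ swaps coordinates $i$
and $j$.
\end{itemize}

A word $a\in C_1$ is orthogonal to $T(C_2)$ if and only if
\[
a\cdot b+t\,(a\cdot v)(b\cdot v)=0\qquad\text{for all }b\in C_2 .
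\]
Since $a\cdot y=0$, the equation for $b=y$ says that $a\cdot v=0$. Given this,
the equations say that $a\in C_2^\perp$. Hence
\begin{equation}\label{eq:cut}
\hull_{T(C_2)}(C_1)=\hull_{C_2}(C_1)\cap v^\perp ,
\end{equation}
and this space has dimension $h-1$ because $x\cdot v\ne0$.
\end{proof}

\begin{remark}\label{rem:optimal}
By Eq.~\eqref{eq:cut}, the successive hulls are nested, and dimension $\ell$ is
reached after $h-\ell$ scalings or swaps. No shorter sequence of such moves
works. Indeed, every scaling of one coordinate and every swap has the form
$b\mapsto b+t(b\cdot v)v$. For any such map, the right side of
Eq.~\eqref{eq:cut} is contained in the left side, so the dimension drops by at
most one. Also, Eq.~\eqref{eq:dim} holds for every pair of codes, so the
dimension can never go below $\max\{0,k_1-k_2\}$.
\end{remark}

\begin{remark}
In terms of generator matrices $G_1$ and $G_2$, the map $T$ adds to $G_2G_1^T$
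a rank-one matrix whose column space and row space lie outside those of
$G_2G_1^T$. The drop in dimension can therefore be viewed as an instance of the
classical criterion for additivity of rank; see Marsaglia and Styan~\cite{MS}.
The proof above does not use that criterion.
\end{remark}

The next example runs through both cases of the proof.

\begin{example}
Over $\F_3$, let $w=(1,1,1,0,0)$, $C_1=\langle w,e_4\rangle$, and
$C_2=\langle w,e_5\rangle$. The relative hull is all of $C_1$. With $x=y=w$, we
double the first coordinate. This turns $C_2$ into
$\langle w+e_1,e_5\rangle$, and the hull becomes
$C_1\cap e_1^\perp=\langle e_4\rangle$. Now $x=e_4$ and $y=e_5$ have disjoint
supports, so we swap the last two coordinates. The resulting code is
$\langle w+e_1,e_4\rangle$, and the hull is
$\langle e_4\rangle\cap(e_4-e_5)^\perp=\{0\}$.
\end{example}

Neither move can be dispensed with. In $\F_q^2$, scalings do not change the
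hull of $\langle(1,0)\rangle$ with respect to $\langle(0,1)\rangle$, and swaps
do not change the hull of $\langle(1,1)\rangle$ with respect to
$\langle(1,-1)\rangle$. The second pair also shows that
Theorem~\ref{thm:main} fails for $q=2$.

As in~\cite{relative}, the version for Galois inner products follows at once.
Let $q=p^m$ with $p$ prime, let $0\le e<m$, and let $C^{\perp_e}$ be the dual of
$C$ for the form $\sum_i a_ib_i^{p^e}$. The Hermitian case is $e=m/2$.

\begin{corollary}
Theorem~\ref{thm:main} remains true when $\hull_{C_2}(C_1)$ is taken to mean
$C_1\cap C_2^{\perp_e}$.
\end{corollary}

\begin{proof}
Let $\varphi$ raise every coordinate to the power $p^e$. Then
$C^{\perp_e}=\varphi(C)^\perp$ for every code $C$, and $\varphi^{-1}T\varphi$ is
monomial whenever $T$ is. Apply Theorem~\ref{thm:main} to $C_1$ and
$\varphi(C_2)$ to obtain a monomial map $T$, and take
$C_2'=\varphi^{-1}T\varphi(C_2)$.
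\end{proof}

\section{Reducing the relative hull by permutations}\label{sec:perm}

The hypothesis $q>2$ was used only to find a nontrivial scaling. In this
section, $q$ is arbitrary and we allow only permutations, which for $q=2$ are
all the monomial maps. The vector $\one$ turns out to be the only new
obstruction. For $q=2$ and $k_1=k_2$, the next result is due to Li, Shi, and
Ling \cite[Lemma~3.3 and Theorem~3.4]{LSL}, who also use the existence of the
pair $i,j$ found below.

\begin{theorem}\label{thm:perm}
Suppose that $C_1$ is an $[n,k_1]_q$-code and $C_2$ is an $[n,k_2]_q$-code. Set
\[
\varepsilon_1=\dim\bigl(C_1\cap C_2^\perp\cap\langle\one\rangle\bigr),\qquad
\varepsilon_2=\dim\bigl(C_1^\perp\cap C_2\cap\langle\one\rangle\bigr),
\]
and $\mu=\max\{\varepsilon_1,\,k_1-k_2+\varepsilon_2\}$. As $C_2'$ runs over the
codes obtained by permuting the coordinates of $C_2$, the dimension of
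$\hull_{C_2'}(C_1)$ is always at least $\mu$, and it takes every value from
$\mu$ to $\dim\hull_{C_2}(C_1)$.
\end{theorem}

\begin{proof}
Permutations fix $\one$ and commute with taking duals, so permuting $C_2$ does
not change $\varepsilon_1$, $\varepsilon_2$, or $\mu$. Put
$h=\dim\hull_{C_2}(C_1)$. By Eq.~\eqref{eq:dim}, we have $h\ge\varepsilon_1$ and
$h-(k_1-k_2)\ge\varepsilon_2$. Thus $h\ge\mu$, and the same holds for every
$C_2'$.

It remains to lower $h$ by one when $h>\mu$. In that case both inequalities are
strict, so there are nonconstant vectors $x\in C_1\cap C_2^\perp$ and
$y\in C_1^\perp\cap C_2$. We claim that $x_i\ne x_j$ and $y_i\ne y_j$ for some
$i$ and $j$. Pick $r$ and $s$ with $y_r\ne y_s$. If $x_r\ne x_s$, this pair
works. Otherwise, pick $i$ with $x_i\ne x_r=x_s$, and then $j\in\{r,s\}$ with
$y_j\ne y_i$.

The swap of coordinates $i$ and $j$ now satisfies \eqref{eq:T} with $v=e_i-e_j$
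and $t=-1$. The last paragraph of the proof of Theorem~\ref{thm:main}, which
places no condition on $q$, shows that this swap lowers $h$ by exactly one.
\end{proof}

\section{Final remarks}\label{sec:final}

We derived the reduction theorem of~\cite{relative} from the single identity
\eqref{eq:cut}. The proof is constructive: each step needs one nonzero word from
each of the two relative hulls and a comparison of their supports. Finiteness of
the field plays no role, so Theorem~\ref{thm:main} holds over every field with
more than two elements, and Theorem~\ref{thm:perm} holds over every field.

For quantum codes, the relevant quantity is the entanglement parameter
$c=k_1-\dim\hull_{C_2}(C_1)$. Theorem~\ref{thm:main} raises $c$ in unit steps to
$\min\{k_1,k_2\}$ when $q>2$. Theorem~\ref{thm:perm} shows that for binary codes
it can be raised in unit steps to
$\min\{k_1-\varepsilon_1,\,k_2-\varepsilon_2\}$, and no further.

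\end{document}
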